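\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Pm}{\mathbb P}
\newcommand{\ba}{\mathbf a}
\newcommand{\la}{\lambda}
\newcommand{\les}{\lesssim}
\newcommand{\wh}{\widehat}
\newcommand{\jb}{\langle\beta\rangle}

\begin{document}

\title{On pointwise convergence of spherical averages along the primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the spherical maximal operator along the primes is bounded on $\ell^p(\Z^n)$ for $n\ge5$ and $p>n/(n-2)$, and we deduce a pointwise ergodic theorem. The results are new in dimensions five and six, and the maximal estimate is sharp in both $n$ and $p$. The proof factors the maximal operator through a local square function in the radius, adapting a method from the theory of multilinear Bochner-Riesz means.
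\end{abstract}

\section{Introduction}

For a positive integer $\la$, the discrete spherical average of a function $f$ on $\Z^n$ is
$$
A_\la f(x)=\la^{1-n/2}\sum_{u\in\Z^n,\ |u|^2=\la}f(x-u),
$$
and the associated maximal operator is $A_*f=\sup_\la|A_\la f|$. This is the arithmetic counterpart of Stein's spherical maximal operator \cite{Stein}. Following work of Magyar \cite{Mag97}, Magyar, Stein and Wainger \cite{MSW} proved that
\begin{equation}\label{eMSW}
\|A_*f\|_{\ell^p(\Z^n)}\le C\|f\|_{\ell^p(\Z^n)}\qquad\text{for } n\ge5,\quad p>\tfrac n{n-2}.
\end{equation}
Ionescu \cite{Ion} obtained restricted weak type at the endpoint, and Magyar \cite{Mag02} proved the corresponding ergodic theorem. See \cite{HNW,Hughes} for recent developments.

Pointwise ergodic theory along the primes goes back to Bourgain and Wierdl; see \cite{Bou89b,Wie}. Let $\Pm$ be the set of primes, and let $\Theta(u)=\log u_1\cdots\log u_n$. The spherical averages along the primes are
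$$
P_\la f(x)=\la^{1-n/2}\sum_{u\in\Pm^n,\ |u|^2=\la}\Theta(u)f(x-u),\qquad P_*f=\sup_\la|P_\la f|.
$$
The normalization comes from Hua's theorem \cite{Hua38,Hua65}: if $n\ge5$, then
\begin{equation}\label{eHua}
R(\la):=\sum_{u\in\Pm^n,\ |u|^2=\la}\Theta(u)\simeq\la^{n/2-1}
\end{equation}
for all large $\la\equiv n\pmod{24}$.

Anderson, Cook, Hughes and Kumchev \cite{ACHK} introduced these averages, together with their analogues of higher degree, under the name of the ergodic Waring-Goldbach problem; see also \cite{ACHK2}. For squares they proved the maximal inequality for $p>n/(n-2)$, and the pointwise ergodic theorem, when $n\ge7$. This left open the dimensions five and six, in which both \eqref{eMSW} and \eqref{eHua} hold. We know of no later result in these two dimensions.

The difficulty lies in the minor arcs $\mathfrak m$ of the circle method. The usual way to remove the supremum over $\la\simeq N^2$ leads to
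$$
N^{2-n}\int_{\mathfrak m}\sup_{\xi}\Big|\sum_{m\in\Pm,\ m\le N}(\log m)\,e^{2\pi i(tm^2+\xi m)}\Big|^n dt.
$$
For sums over all integers, Weyl's inequality gives the factor $N^2$, up to a logarithm, from four of the $n$ sums. No comparable pointwise bound is known for primes. Its substitute, the sixth moment in $(t,\xi)$, uses up six of the sums, and a seventh is needed for a saving.

\medskip

In this note we close the gap. Let $T_1,\dots,T_n$ be commuting invertible measure preserving transformations of a probability space $(X,\nu)$, and write $T^u=T_1^{u_1}\cdots T_n^{u_n}$. We call the system totally ergodic if, for each $q\ge1$, only constants are invariant under all of $T_1^q,\dots,T_n^q$.

\begin{thm}\label{Main}
Let $n\ge5$ and $p>n/(n-2)$. If the system is totally ergodic and $f\in L^p(X)$, then
$$
\lim_{\substack{\la\to\infty\\ \la\equiv n\ (\mathrm{mod}\ 24)}}\frac1{R(\la)}\sum_{u\in\Pm^n,\ |u|^2=\la}\Theta(u)f(T^ux)=\int_Xf\,d\nu\qquad\text{for a.e. }x\in X.
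$$
\end{thm}

The theorem rests on the following maximal estimate.

\begin{thm}\label{tMax}
Let $n\ge5$ and $n/(n-2)<p\le\infty$. Then
$$
\|P_*f\|_{\ell^p(\Z^n)}\le C\|f\|_{\ell^p(\Z^n)}.
$$
\end{thm}

By \eqref{eHua}, the same bound holds for the averages normalized by $R(\la)$, with $\la\equiv n\pmod{24}$ and $R(\la)>0$.

The idea that removes the obstacle comes from the work of He, Li and Zheng \cite{HLZ} on multilinear Bochner-Riesz means, which builds on Jotsaroop and Shrivastava \cite{JS}. They split the variables into two blocks and write the radial multiplier as a superposition over the radius of one block. That block is measured by a square function over a bounded range of radii, while a second operator acting on the other block carries the supremum. Further blocks are then added to the square function one at a time.

We use the same scheme for the sphere, with blocks $\Z^2$ and $\Z^{n-2}$. Since $f$ is not a tensor product, the two operators are composed instead of multiplied. The gain is that the supremum falls on a positive operator, in which primes can be replaced by integers. The square function has no supremum, so Plancherel's theorem applies to it before any integration in $t$. Four variables then give the factor $N^2\log N$, and the fifth gives the saving; see Proposition~\ref{tKey}.

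The remaining steps adapt known ideas. Comparing primes with integers at a logarithmic cost and then interpolating is taken from \cite{ACHK}. Our chain of periodic models for the primes is in the spirit of \cite{KMTT}, and the dissection of the circle follows \cite{Mag97,MSW}.

\medskip

Neither condition in Theorem~\ref{tMax} can be relaxed.

\begin{thm}\label{tCounter}
(i) If $n\ge5$ and $1\le p\le n/(n-2)$, then $P_*$ is not of restricted weak type $(p,p)$.

(ii) If $n=4$, then $P_*$ is unbounded on $\ell^p(\Z^4)$ for every $1\le p\le\infty$.
\end{thm}

\begin{rmk}
(i) The endpoint estimate of \cite{Ion} therefore has no analogue for primes.

(ii) When $n=4$, it is not known whether $R(\la)>0$ for all large $\la\equiv4\pmod{24}$. We make no claim about the averages normalized by $R(\la)$ in that dimension, nor about powers higher than squares.
\end{rmk}

\medskip

Section 2 treats spherical averages with weights and constructs the periodic models. Section 3 contains the square function argument, which replaces the primes by a model at each scale. In Section 4 we compare the models at all scales simultaneously and prove Theorems~\ref{Main} and~\ref{tMax}. Section 5 gives the counterexamples.

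\section{Preliminaries}

We assume $n\ge5$ until Section 5. We write $e(t)=e^{2\pi it}$, and $\mu$ and $\tau$ denote the M\"obius and divisor functions. The letter $N$ always denotes a power of two with $N\ge4$, and
$$
I_N=\{\la\in\Z:\ N^2/4<\la\le N^2\}.
$$
Implicit constants may depend on $n$, on the exponents involved, and on the cutoff $\chi$ introduced below.

\subsection{Spherical averages with weights}

A weight is a function $a:\Z\to\mathbb C$. We set
$$
S_N[a](t,\xi)=\sum_{|m|\le N}a(m)e(tm^2+\xi m),\qquad [a]_N=\frac1N\sup_{t,\xi\in\R}|S_N[a](t,\xi)|,
$$
$$
\|a\|_{r,N}=\Big(\frac1N\sum_{|m|\le N}|a(m)|^r\Big)^{1/r},\qquad\|a\|_{\infty,N}=\max_{|m|\le N}|a(m)|.
$$
For weights $\ba=(a_1,\dots,a_n)$, let $\ba(u)=a_1(u_1)\cdots a_n(u_n)$ and
$$
A_\la[\ba]f(x)=\la^{1-n/2}\sum_{u\in\Z^n,\ |u|^2=\la}\ba(u)f(x-u).
$$
We write $A_\la[a]$ when all the weights equal $a$.

Fix $\chi\in C_c^\infty(\R)$ with $0\le\chi\le1$. For $\la\in I_N$, let $A^\chi_\la[\ba]$ be the operator obtained by replacing each $a_i$ with $\chi(\cdot/N)a_i$. This replacement does not increase $\|a_i\|_{r,N}$. By Fourier inversion, it multiplies $[a_i]_N$ by at most $\|\wh\chi\|_1$. Hence estimates for $A_\la[\ba]$ in terms of these quantities also hold for $A_\la^\chi[\ba]$.

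\begin{prop}[\cite{Bou89a}]\label{tBou}
For $r>4$ and every weight $a$,
$$
\|S_N[a](\cdot,0)\|_{L^r[0,1]}\les N^{1-2/r}\|a\|_{2,N}.
$$
\end{prop}

This lets us remove weights at the cost of their moments.

\begin{lm}\label{tHol}
Let $n/(n-2)<p<\infty$. There are an integer $k\ge2$ and an operator $M$, bounded on $\ell^p(\Z^n)$, such that for all $N$, $\la\in I_N$ and $\ba$,
$$
|A_\la[\ba]f(x)|\les Mf(x)\prod_{i=1}^n\|a_i\|_{2k,N}.
$$
\end{lm}

\begin{proof}
Choose $k$ so large that $p/k'>n/(n-2)$, where $k'=k/(k-1)$. By \eqref{eMSW}, the operator $Mf=(A_*(|f|^{k'}))^{1/k'}$ is bounded on $\ell^p$. H\"older's inequality gives
$$
|A_\la[\ba]f(x)|\le Mf(x)\Big(\la^{1-n/2}\sum_{|u|^2=\la}|\ba(u)|^k\Big)^{1/k}.
$$
By orthogonality and Proposition~\ref{tBou} with $r=n$,
$$
\sum_{|u|^2=\la}|\ba(u)|^k\le\int_0^1\prod_{i=1}^n\big|S_N[|a_i|^k](t,0)\big|\,dt\les N^{n-2}\prod_{i=1}^n\|a_i\|_{2k,N}^k.\qedhere
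$$
\end{proof}

\subsection{Periodic models for the primes}

Let $\theta(m)=\log|m|$ if $|m|$ is prime, and $\theta(m)=0$ otherwise. For $j\ge0$ put
$$
L_j=2^j,\qquad D_j=\exp(L_j),\qquad N_j=\exp(L_j^2).
$$
We say that a weight $a$ has level $j$ if
$$
a(m)=\sum_{d\mid m,\ 1\le d\le D_j}c_d\quad\text{for all }m\in\Z,\qquad\text{where }|c_d|\le L_j.
$$
Our models are
$$
\theta_j(m)=-\sum_{d\mid m,\ 1\le d\le D_j}\mu(d)\log d.
$$
The weights $\theta_j$, $\theta_{j-1}$ and $\theta_j-\theta_{j-1}$ all have level $j$. The accuracy of the models follows from a classical estimate that goes back to Davenport and Hua.

\begin{prop}[see \cite{GT}]\label{tMob}
For every $B>0$ and $Y\ge2$,
$$
\sup_{t,\xi\in\R}\Big|\sum_{1\le d\le Y}\mu(d)e(td^2+\xi d)\Big|\le C_BY(\log Y)^{-B}.
$$
\end{prop}

\begin{lm}\label{tModel}
Let $j\ge0$ and $N\ge N_j$.

(i) If $a$ has level $j$ and $r\ge1$ is an integer, then $\|a\|_{r,N}\les L_j^{2^r+1}$.

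(ii) For every $B>0$ we have $[\theta-\theta_j]_N\les L_j^{-B}$.
\end{lm}

\begin{proof}
Write $L=L_j$ and $D=D_j$.

(i) We have $|a(m)|\le L\tau_D(m)$, where $\tau_D(m)$ counts the divisors of $m$ in $[1,D]$. Now $\tau_D(0)^r\le D^r\les N$, and
$$
\sum_{m=1}^N\tau_D(m)^r\le\sum_{d_1,\dots,d_r\le D}\frac N{\operatorname{lcm}(d_1,\dots,d_r)}\le N\sum_{h\le D^r}\frac{\tau(h)^r}h\les NL^{2^r}.
$$

(ii) The von Mangoldt function satisfies $\Lambda(m)=-\sum_{d\mid m}\mu(d)\log d$. Thus, with $Q(m)=tm^2+\xi m$,
$$
\sum_{m=1}^N(\Lambda-\theta_j)(m)e(Q(m))=-\sum_{l\le N/D}\ \sum_{D<d\le N/l}\mu(d)(\log d)\,e(Q(ld)).
$$
By Proposition~\ref{tMob} and partial summation, the inner sum is $O\big((N/l)(\log(N/l))^{-B-1}\big)$. The integers $l$ with $i\le\log(N/l)<i+1$ satisfy $\sum1/l\les1$, and only integers $i\ge L$ occur. So the total is $O(NL^{-B})$. Negative $m$ are handled by changing the sign of $\xi$. Finally, $|\theta_j(0)|\le DL$ and $\sum_{m=1}^N(\Lambda-\theta)(m)\les N^{1/2}$. Both are $O(NL^{-B})$ because $N\ge\exp(L^2)$.
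\end{proof}

\section{Square functions and the estimate at one scale}

The main result of this section says that a single weight with small quadratic exponential sums makes the maximal operator small.

\begin{prop}\label{tKey}
For all weights $\ba$ and every index $\iota\in\{1,\dots,n\}$,
$$
\Big\|\sup_{\la\in I_N}|A_\la[\ba]f|\Big\|_2\les(\log N)\,[a_\iota]_N\prod_{i\ne\iota}\|a_i\|_{\infty,N}\,\|f\|_2.
$$
\end{prop}

Both operators in our factorization are estimated by one counting lemma. Let $Q_N=[-N,N]^2\cap\Z^2$.

\begin{lm}\label{tCount}
We have
$$
\sum_{h\in Q_{2N}}\ \max_{m\in\Z}\ \#\{v\in Q_N:\ |v+h|^2-|v|^2=m\}\les N^2\log N.
$$
\end{lm}

\begin{proof}
The term $h=0$ is $(2N+1)^2$. If $h\ne0$, write $h=gh'$ with $g=\gcd(h_1,h_2)$. The equation prescribes $v\cdot h'$, so any two solutions differ by an integer multiple of $(-h_2',h_1')$. There are therefore at most $1+2N/|h'|_\infty$ solutions. It remains to note that
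$$
\sum_{g\le2N}\ \sum_{0<|h'|_\infty\le2N/g}\frac N{|h'|_\infty}\les\sum_{g\le2N}\frac{N^2}g\les N^2\log N.\qedhere
$$
\end{proof}

The supremum over the radius will be carried by the operator
$$
\mathcal NF(y)=\sup_{\la\in\Z}\sum_{v\in Q_N}|F(y-v,\la-|v|^2)|,\qquad y\in\Z^2,
$$
which acts on functions on $\Z^2\times\Z$. We bound it by the $TT^*$ argument that C\'ordoba \cite{Cor} used for the Kakeya maximal function.

\begin{lm}\label{tNik}
$\|\mathcal NF\|_{\ell^2(\Z^2)}^2\les N^2(\log N)\|F\|^2_{\ell^2(\Z^3)}$.
\end{lm}

\begin{proof}
It suffices to bound $TF(y)=\sum_{\gamma\in\Gamma_y}F(\gamma)$, where
$$
\Gamma_y=\{(y-v,\la(y)-|v|^2):\ v\in Q_N\}
$$
and $\la(\cdot)$ is an arbitrary integer valued function. The kernel of $TT^*$ is $\#(\Gamma_y\cap\Gamma_{y+h})$, which vanishes unless $h\in Q_{2N}$. A point of this intersection comes from some $v\in Q_N$ with
$$
|v+h|^2-|v|^2=\la(y+h)-\la(y).
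$$
The kernel is symmetric, so Lemma~\ref{tCount} and Schur's test give the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{tKey}]
We may assume that $\iota=n$, that all the weights vanish outside $[-N,N]$, and that $|a_i|\le1$ for $i<n$. Write $x=(y,z)\in\Z^2\times\Z^{n-2}$. For $s\in\Z$ let
$$
F_s(y,z)=\sum_{u_3^2+\dots+u_n^2=s}a_3(u_3)\cdots a_n(u_n)\,f\big(y,z-(u_3,\dots,u_n)\big),
$$
and define the local square function
$$
G_Nf=\Big(\sum_s|F_s|^2\Big)^{1/2}.
$$
Slicing the sphere according to the radius of the second block, we get
$$
\sum_{|u|^2=\la}\ba(u)f(x-u)=\sum_{v\in Q_N}a_1(v_1)a_2(v_2)F_{\la-|v|^2}(y-v,z).
$$
For each fixed $z$, we apply Lemma~\ref{tNik} to $(y,s)\mapsto F_s(y,z)$. Summing in $z$ gives
\begin{equation}\label{eFac}
\Big\|\sup_{\la\in I_N}|A_\la[\ba]f|\Big\|_2\les N^{3-n}(\log N)^{1/2}\|G_Nf\|_2.
\end{equation}

By Plancherel's theorem in $x$ and $s$,
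$$
\|G_Nf\|_2^2=\int_{[0,1]^n}|\wh f(\xi)|^2\int_0^1\prod_{i=3}^n\big|S_N[a_i](t,-\xi_i)\big|^2\,dt\,d\xi.
$$
We take out the factors with $i\ge5$ one at a time. The last is at most $(N[a_n]_N)^2$, and each of the others is at most $(2N+1)^2$. For every $\xi$, orthogonality and Lemma~\ref{tCount} give
\begin{align*}
\int_0^1\prod_{i=3}^4\big|S_N[a_i](t,-\xi_i)\big|^2dt&\le\#\{(v,v')\in Q_N^2:\ |v|^2=|v'|^2\}\\
&\les N^2\log N.
\end{align*}
Hence $\|G_Nf\|_2\les N^{n-3}(\log N)^{1/2}[a_n]_N\|f\|_2$. Inserting this in \eqref{eFac} finishes the proof.
\end{proof}

We can now replace the primes by a model. Let $J(N)$ be the largest $j\ge0$ with $N_j\le N$, so that $L_{J(N)}^2\le\log N<4L_{J(N)}^2$. Define
$$
E_Nf=\sup_{\la\in I_N}\big|A^\chi_\la[\theta]f-A^\chi_\la[\theta_{J(N)}]f\big|.
$$

\begin{prop}\label{tErr}
For every $B>0$ we have $\|E_Nf\|_2\les L_{J(N)}^{-B}\|f\|_2$.
\end{prop}

\begin{proof}
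Write $J=J(N)$ and $L=L_J$, and let $B'>0$ be large. Changing one coordinate at a time, we write $A^\chi_\la[\theta]-A^\chi_\la[\theta_J]$ as a sum of $n$ operators $A^\chi_\la[\ba]$. In each of them, one weight $a_\iota$ equals $\theta-\theta_J$, and the others equal $\theta$ or $\theta_J$.

Let $k$ be given by Lemma~\ref{tHol} for $p=2$. By Lemma~\ref{tModel} and the bound $\|\theta\|_{\infty,N}\le4L^2$, we have
$$
[a_\iota]_N\les L^{-B'},\qquad\|a_i\|_{2k,N}+\|a_i\|_{4k,N}\les L^{C_0}\quad(1\le i\le n),
$$
where $C_0$ is independent of $B'$.

Put $H=L^{B'/n}$. For $i\ne\iota$, split $a_i=a_i'+a_i''$ with $a_i'=a_i1_{\{|a_i|\le H\}}$. Since $|a_i''|\le|a_i|^2/H$, we have $\|a_i''\|_{2k,N}\les H^{-1}L^{2C_0}$. Now expand $A_\la^\chi[\ba]$ multilinearly. We use Proposition~\ref{tKey} for the term that contains no $a_i''$, and Lemma~\ref{tHol} for the other terms. This gives
$$
\|E_N\|_{2\to2}\les L^2H^{n-1}L^{-B'}+H^{-1}L^{(n+1)C_0}\les L^{(n+1)C_0+2-B'/n}.
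$$
Take $B'$ sufficiently large.
\end{proof}

\section{Pointwise convergence along the primes}

\subsection{Periodic weights at all scales}

For $\beta\in\R$, let $\jb=1+|\beta|$ and
$$
\Phi_\beta(y)=e(\beta|y|^2)\prod_{i=1}^n\chi(y_i),\qquad y\in\R^n.
$$
We have
\begin{equation}\label{ePhi}
|\wh{\Phi_\beta}(\eta)|+|\nabla\wh{\Phi_\beta}(\eta)|\les\jb^{-n/2}\big(1+|\eta|/\jb\big)^{-n-1}.
\end{equation}
This follows from van der Corput's lemma in each variable when $|\eta|\le C\jb$, and from integration by parts otherwise.

The next lemma is a variant of Bourgain's multi-frequency inequality \cite{Bou89b}. We prove it by the Rademacher-Menshov method of Mirek and Trojan \cite{MT}.

\begin{lm}\label{tMulti}
Let $W\ge1$ be an integer and $0<\delta\le1$. Let $Z\subset W^{-1}\Z^n$ be nonempty, $\Z^n$-periodic, and $\delta$-separated in the sup norm. Suppose that
$$
w(u)=\sum_{\zeta\in Z/\Z^n}c_\zeta\,e(\zeta\cdot u)\qquad\text{with }|c_\zeta|\le1,
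$$
and let $K_N(u)=N^{-n}w(u)\Phi_\beta(u/N)$. Then

(i) for every $N$,
$$
\|f*K_N\|_2\les\jb^{-n/2}\Big(1+\frac{\jb}{N\delta}\Big)^n\|f\|_2;
$$

(ii)
$$
\Big\|\sup_{N\ge\jb/\delta}|f*K_N|\Big\|_2\les\jb^{-n/2}\log(1+\jb)\,\log\log(10W)\,\|f\|_2.
$$
\end{lm}

\begin{proof}
By Poisson summation,
$$
\wh{K_N}(\xi)=\sum_{\zeta\in Z}c_\zeta\wh{\Phi_\beta}(N(\xi-\zeta)).
$$
So (i) follows from \eqref{ePhi} and the separation of $Z$.

For (ii), let $\zeta(\xi)$ be a point of $Z$ nearest to $\xi$ in the sup norm, and let $\rho(\xi)=|\xi-\zeta(\xi)|_\infty$. Every other point of $Z$ is at distance at least $\delta/2$ from $\xi$. For $N\ge\jb/\delta$, \eqref{ePhi} therefore gives
\begin{multline*}
\Big|\wh{K_N}(\xi)-\wh{\Phi_\beta}(0)\,c_{\zeta(\xi)}1_{\{\rho(\xi)<1/(2N)\}}\Big|\\
\les\jb^{-n/2}\Big(\frac{\jb}{N\delta}+\min\Big\{N\rho(\xi),1,\frac{\jb}{N\rho(\xi)}\Big\}\Big).
\end{multline*}
The squares of the right side sum over $N\ge\jb/\delta$ to $O(\jb^{-n}\log(1+\jb))$. Let $\Pi_N$ be the Fourier projection onto $\{\rho<1/(2N)\}$, and define $g$ by $\wh g(\xi)=c_{\zeta(\xi)}\wh f(\xi)$. Then $\|g\|_2\le\|f\|_2$, and by Plancherel's theorem
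\begin{equation}\label{eComp}
\Big\|\sup_{N\ge\jb/\delta}\big|f*K_N-\wh{\Phi_\beta}(0)\Pi_Ng\big|\Big\|_2\les\jb^{-n/2}\log^{1/2}(1+\jb)\|f\|_2.
\end{equation}
It remains to show that $\|\sup_N|\Pi_Ng|\|_2\les\log\log(10W)\|g\|_2$.

Let $N^*$ be the least $N$ with $N\ge W$. The projections $\Pi_N$ with $N\le N^*$ are nested, and there are $O(\log(2W))$ of them. For these the Rademacher-Menshov inequality gives the required bound.

For $N\ge N^*$ we have $\Pi_N=\Pi_N'\Pi_{N^*}$, where $\Pi_N'$ is the projection associated with the full lattice $W^{-1}\Z^n$. Apply \eqref{eComp} to this lattice with $\delta=1/W$, $\beta=0$, all $c_\zeta=1$, and a fixed cutoff of integral one. The kernel is then $(W/N)^n1_{W\Z^n}(u)\Phi_0(u/N)$. Convolution with it is dominated by the Hardy-Littlewood maximal function on each coset of $W\Z^n$. Hence $\sup_{N\ge N^*}|\Pi_N'\,\cdot\,|$ is bounded on $\ell^2$ uniformly in $W$, and (ii) follows.
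\end{proof}

Now let $a_1,\dots,a_n$ have level $j$. For $1\le b\le q$ with $(b,q)=1$, and $\beta\in\R$, set
$$
K_N^{b,q,\beta}(u)=N^{-n}\ba(u)\,e(b|u|^2/q)\,\Phi_\beta(u/N)
$$
and
$$
M_{b,q,\beta}f=\sup\big\{|f*K_N^{b,q,\beta}|:\ N\ge N_j,\ 2N\ge q\jb\big\}.
$$
For $\la\in I_N$, orthogonality gives
$$
A^\chi_\la[\ba]f(x)=\la^{1-n/2}\int_0^1e(-\la t)\sum_u\Phi_0(u/N)\ba(u)e(t|u|^2)f(x-u)\,dt.
$$
By Dirichlet's theorem, each $t$ is congruent modulo one to some $b/q+\beta N^{-2}$ with $q\le N$ and $|\beta|\le N/q$. Consequently
\begin{equation}\label{eArcs}
\sup_{\la\in I_N}|A^\chi_\la[\ba]f|\les\sum_{b,q}\int_{q\jb\le2N}|f*K_N^{b,q,\beta}|\,d\beta.
\end{equation}
When $N\ge N_j$, the integrand is at most $M_{b,q,\beta}f$.

\begin{prop}\label{tAll}
Let $a_1,\dots,a_n$ have level $j$, and let $\kappa=\min_i\limsup_{N\to\infty}[a_i]_N$. Then
$$
\sum_{b,q}\int_\R\|M_{b,q,\beta}\|_{2\to2}\,d\beta\les L_j^{2n+1}\kappa^{1/4}.
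$$
\end{prop}

\begin{proof}
Write $L=L_j$ and $D=D_j$, and let $w(u)=\ba(u)e(b|u|^2/q)$. The frequencies of $a_i(m)e(bm^2/q)$ lie in
$$
Z_0=\{l/q+c/d:\ l,c\in\Z,\ 1\le d\le D\}.
$$
So $w$ has frequencies in $Z=Z_0^n$. This set satisfies the hypotheses of Lemma~\ref{tMulti} with $\delta=1/(qD^2)$ and $W=q\lfloor D\rfloor!$. Note that $\log\log(10W)\les L\log(2q)$.

The Fourier coefficients of $w$ are $\prod_i\gamma_i(\zeta_i)$, where
$$
\gamma_i(\zeta)=\lim_{N\to\infty}\frac1{2N+1}S_N[a_i](b/q,-\zeta).
$$
In particular $\sup|\gamma_i|\le\kappa$ for some $i$.

We also need decay in $q$. The mean value of $1_{d\mid m}\,e(bm^2/q-\zeta m)$ is either zero or $1/d$ times a normalized Gauss sum to the modulus $q/(q,d^2)$. Its absolute value is therefore at most $d^{-1}(2(q,d^2)/q)^{1/2}$. For each $h\mid q$, the integers $d$ with $h\mid d^2$ are the multiples of an integer that is at least $h^{1/2}$. Thus, for every $i$,
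$$
|\gamma_i(\zeta)|\les Lq^{-1/2}\sum_{h\mid q}h^{1/2}\sum_{d\le D,\ h\mid d^2}\frac1d\les L^2\tau(q)q^{-1/2}.
$$
Since $n\ge5$, the Fourier coefficients of $w$ are bounded by a constant times
\begin{equation}\label{eCoef}
\kappa^{1/4}\big(L^2\tau(q)q^{-1/2}\big)^{n-1/4}\les\kappa^{1/4}L^{2n}q^{-9/4}.
\end{equation}

For the scales $N\ge q\jb D^2$ we use Lemma~\ref{tMulti}(ii). Its logarithmic factors are $O(L(q\jb)^{1/8})$.

There remain $O(L)$ scales with $q\jb/2\le N<q\jb D^2$. For each of them we use Lemma~\ref{tMulti}(i), which loses a factor $O(D^{2n})$. Such a scale can satisfy $N\ge N_j$ only if $q\jb\ge\exp(L^2-2L)$, and in that case $D^{2n}=\exp(2nL)\les(q\jb)^{1/8}$.

Combining both ranges with \eqref{eCoef}, we obtain
$$
\|M_{b,q,\beta}\|_{2\to2}\les\kappa^{1/4}L^{2n+1}q^{-17/8}\jb^{-19/8}.
$$
There are at most $q$ values of $b$, so this can be summed in $b,q$ and integrated in $\beta$.
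\end{proof}

\subsection{The maximal estimate and the ergodic theorem}

For $j\ge1$ define
$$
\Delta_jf=\sup_{N\ge N_j}\ \sup_{\la\in I_N}\big|A^\chi_\la[\theta_j]f-A^\chi_\la[\theta_{j-1}]f\big|.
$$
Telescoping shows that, for $\la\in I_N$ and $0\le j\le J(N)$,
\begin{equation}\label{eTel}
|A^\chi_\la[\theta]f|\le|A^\chi_\la[\theta_j]f|+\sum_{i>j}\Delta_if+E_Nf.
\end{equation}

\begin{prop}\label{tSum}
For $n/(n-2)<p<\infty$,
$$
\sum_{j\ge1}\|\Delta_j\|_{p\to p}+\sum_N\|E_N\|_{p\to p}<\infty.
$$
\end{prop}

\begin{proof}
The difference in $\Delta_j$ is a sum of $n$ operators $A^\chi_\la[\ba]$ whose weights have level $j$, one of them being $\theta_j-\theta_{j-1}$. Lemma~\ref{tModel}(ii) shows that $\kappa\les L_j^{-B}$ for every $B$. By \eqref{eArcs}, Proposition~\ref{tAll} and Proposition~\ref{tErr},
$$
\|\Delta_j\|_{2\to2}\les L_j^{-B},\qquad\|E_N\|_{2\to2}\les L_{J(N)}^{-B}\qquad\text{for every }B>0.
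$$
For any $p_0\in(n/(n-2),\infty)$, Lemmas~\ref{tHol} and~\ref{tModel}(i) give
$$
\|\Delta_j\|_{p_0\to p_0}\les L_j^{C},\qquad\|E_N\|_{p_0\to p_0}\les L_{J(N)}^{C},
$$
where $C$ depends only on $n$ and $p_0$.

If $p\ne2$, choose $p_0$ so that $p$ lies strictly between $p_0$ and $2$, and interpolate with $B$ large. For every $p$ in our range we obtain
$$
\|\Delta_j\|_{p\to p}\les2^{-j},\qquad\|E_N\|_{p\to p}\les L_{J(N)}^{-4}\les(\log N)^{-2}.
$$
Both bounds are summable, since $N$ runs over powers of two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tMax}]
Take $\chi=1$ on $[-1,1]$. Then $|P_\la f|\le A^\chi_\la[\theta]|f|$ for $\la>4$, while $P_\la=0$ for $\la\le4$. The weight $\theta_0$ is bounded, so $A^\chi_\la[\theta_0]$ is dominated by $A_*$. For $p<\infty$, the theorem now follows from \eqref{eTel} with $j=0$, Proposition~\ref{tSum} and \eqref{eMSW}.

Applying this bound to the characteristic function of $[-2N,2N]^n$ gives $R(\la)\les\la^{n/2-1}$ for all $\la\in I_N$. This is the case $p=\infty$.
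\end{proof}

To pass to the ergodic theorem we need one more estimate.

\begin{lm}\label{tMom}
$\|S_N[\theta](\cdot,0)\|_{L^n[0,1]}\les N^{1-2/n}$.
\end{lm}

\begin{proof}
With $J=J(N)$, write
$$
\theta=\theta_0+\sum_{j=1}^J(\theta_j-\theta_{j-1})+(\theta-\theta_J).
$$
Proposition~\ref{tBou} handles $\theta_0$. Let $a$ be one of the differences, and let $L$ be the corresponding $L_j$ or $L_J$. By Proposition~\ref{tBou} and Lemma~\ref{tModel},
$$
\|S_N[a](\cdot,0)\|_{9/2}\les N^{5/9}L^5,\qquad\|S_N[a](\cdot,0)\|_\infty\les NL^{-B}.
$$
For $B$ large, H\"older's inequality gives $\|S_N[a](\cdot,0)\|_n\les N^{1-2/n}L^{-1}$. These bounds are summable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
We use the same notation for the operators on $X$ obtained by replacing $f(x-u)$ with $f(T^ux)$. The inequalities \eqref{eArcs} and \eqref{eTel} remain valid. By Calder\'on's transference principle \cite{Cal}, so do the norm bounds in Theorem~\ref{tMax} and Propositions~\ref{tAll} and~\ref{tSum}. In view of \eqref{eHua} and the maximal estimate, it suffices to show that $P_\la f\to0$ a.e.\ when $f$ is bounded and has mean zero.

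Fix $j$, take all the weights equal to $\theta_j$, and fix $b,q,\beta$. We claim that
\begin{equation}\label{eLim}
\lim_{N\to\infty}\sum_uK_N^{b,q,\beta}(u)f(T^ux)=0\qquad\text{a.e.}
\end{equation}
Let $W$ be a period, in each variable, of $\ba(u)e(b|u|^2/q)$. If $f=g\circ T_i^W-g$ with $g$ bounded, summation by parts shows that the sum in \eqref{eLim} is $O(1/N)$. By total ergodicity, such functions span a dense subspace of the mean zero functions in $L^2(X)$. Since $M_{b,q,\beta}$ is bounded on $L^2(X)$, the claim follows.

By Proposition~\ref{tAll}, $\sum_{b,q}\int M_{b,q,\beta}f(x)\,d\beta$ is finite for a.e.\ $x$. Fubini's theorem, \eqref{eLim} and dominated convergence in \eqref{eArcs} then give $A^\chi_\la[\theta_j]f\to0$ a.e. Proposition~\ref{tSum} shows that $E_Nf\to0$ a.e. So \eqref{eTel} yields
$$
\Big\|\limsup_{\la\to\infty}|A^\chi_\la[\theta]f|\Big\|_2\le\sum_{i>j}\|\Delta_if\|_2.
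$$
Letting $j\to\infty$, we see that $A^\chi_\la[\theta]f\to0$ a.e.\ for each cutoff $\chi$.

Finally, let $\epsilon<1$ be a power of two. Choose $\chi$ supported in $(0,\infty)$ and equal to one on $[\epsilon,1]$. For $\la\in I_N$, the sums defining $P_\la f$ and $A^\chi_\la[\theta]f$ differ only in terms with $u_i<\epsilon N$ for some $i$. For large $N$, H\"older's inequality and Lemma~\ref{tMom} give
\begin{align*}
|P_\la f-A^\chi_\la[\theta]f|&\les\|f\|_\infty N^{2-n}\int_0^1\big|S_{\epsilon N}[\theta](t,0)\big|\,\big|S_N[\theta](t,0)\big|^{n-1}dt\\
&\les\epsilon^{1-2/n}\|f\|_\infty,
\end{align*}
with a constant independent of $\chi$ and $\epsilon$. Letting $\epsilon\to0$ completes the proof.
\end{proof}

\section{Counterexamples}

\begin{proof}[Proof of Theorem~\ref{tCounter}]
(i) Let $f$ be the characteristic function of the origin. For $x\in\Pm^n\cap[N,2N]^n$, the choice $\la=|x|^2$ gives $P_*f(x)\gtrsim N^{2-n}(\log N)^n$. There are $\gtrsim(N/\log N)^n$ such points. Hence
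$$
\|P_*f\|_{\ell^{p,\infty}}\gtrsim N^{2-n+n/p}(\log N)^{n-n/p}.
$$
The right side tends to infinity with $N$ when $p\le n/(n-2)$.

(ii) Suppose that $P_*$ is bounded on some $\ell^p(\Z^4)$. Testing on cubes, as in the proof of Theorem~\ref{tMax}, gives $R(\la)\le C\la$ for all $\la$.

For a squarefree integer $W$, let $r(W)$ be the number of quadruples $v$ of reduced residues modulo $W$ with $|v|^2\equiv0\pmod W$. Let $\varphi$ be Euler's function. By the prime number theorem in arithmetic progressions, as $N\to\infty$,
$$
\frac{CN^4}W\ge\sum_{\la\le N^2,\ W\mid\la}R(\la)\ge\sum_{\substack{u\in\Pm^4,\ |u|_\infty\le N/2\\ W\mid|u|^2}}\Theta(u)=(1+o(1))\frac{N^4}{16}\frac{r(W)}{\varphi(W)^4}.
$$
So the multiplicative function $\sigma(W)=Wr(W)/\varphi(W)^4$ is bounded on squarefree integers.

Let $\varpi\ge5$ be prime, and let $G_b=\sum_{m=1}^\varpi e(bm^2/\varpi)$. For $1\le b<\varpi$ we have $G_b=\pm G_1$, with each sign occurring equally often, and $G_1^2=\pm\varpi$. Therefore
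$$
\sigma(\varpi)=1+\sum_{b=1}^{\varpi-1}\frac{(G_b-1)^4}{(\varpi-1)^4}=1+\frac{\varpi^2\pm6\varpi+1}{(\varpi-1)^3}=1+\frac1\varpi+O(\varpi^{-2}).
$$
These factors are positive, and their product over $\varpi\ge5$ diverges. This contradicts the boundedness of $\sigma$.
\end{proof}

\end{document}
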